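\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[noadjust]{cite}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{notation}[definition]{Notation}
\newtheorem{note}[definition]{Note}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

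\title{\bf Hessenberg Matrices and Nonsymmetric\\ $Q$-polynomial Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A commutative association scheme is called $Q$-polynomial whenever its first Krein matrix is Hessenberg.
This matrix is tridiagonal for a symmetric scheme, and circular Hessenberg for the scheme of a cyclic group.
We show that when the number of classes is large, there is essentially no other possibility: a $Q$-polynomial scheme with sufficiently many classes is symmetric, or cyclic, or a disjoint union of cyclic schemes.
More precisely, every nonsymmetric $Q$-polynomial scheme is a union of schemes said to be short, and it has an invariant called the cogirth.
We prove that apart from the cyclic schemes, only finitely many short schemes have cogirth at least $7$.
We display infinitely many that have cogirth $6$, so the threshold is exact.
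As a step in the proof, we show that the multiplicities of every $Q$-polynomial scheme, symmetric or not, are log-concave.
This gives the unimodality conjectured by Bannai and Ito, and the same argument gives the inequalities conjectured by Stanton.
\end{abstract}

\section{Introduction}

The subject of this paper is a Hessenberg matrix that is attached to an association scheme.
We begin with some background.
Leonard pairs \cite{Ter01} abstract the way in which two matrices act on the primary module of a symmetric $P$- and $Q$-polynomial association scheme \cite{BI,Leo82,Ter92}.
If the scheme is commutative but not symmetric, then the two matrices form a Hessenberg pair, in the thin sense of Godjali \cite{God}.
Lee \cite{Lee} singled out the circular Hessenberg pairs, and classified those that satisfy the tridiagonal relations.
Nomura and Terwilliger \cite{NT1} proved his conjecture that all of them do; see also \cite{NT2}.
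So the tridiagonal shape and the circular shape are now understood algebraically.
But these shapes are very special.
A Hessenberg pair in dimension $d+1$ depends on $3d+2$ free parameters \cite{God}, and nothing in the linear algebra explains why the other shapes should be set aside.

In the present paper we give a combinatorial explanation, by determining which Hessenberg shapes can be realized by association schemes with many classes.
We need only one of the two Hessenberg conditions, namely the $Q$-polynomial property.

Here is what was known.
A nonsymmetric $P$-polynomial scheme is the same thing as a distance-regular digraph.
Damerell \cite{Dam} reduced these digraphs to a type called short.
Leonard and Nomura \cite{LN} proved that a short distance-regular digraph is a directed cycle or has girth at most $8$.
For $Q$-polynomial schemes, the analogue of Damerell's reduction is due to Leonard \cite{Leo90} and Munemasa \cite{Mun}, with the girth replaced by the cogirth.
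Stronger restrictions were found for schemes that are both $P$- and $Q$-polynomial \cite{Leo91,Mun}.
To our knowledge, no bound on the cogirth was known under the $Q$-polynomial assumption alone.
In that setting there is no distance function to count with, and the Krein parameters need not be integers.

Our results are as follows.
We prove that only finitely many noncyclic short schemes have cogirth at least $7$; see Theorem \ref{thm:main}.
There are infinitely many with cogirth $6$; see Proposition \ref{prop:six}.
As a consequence, we classify the nonsymmetric $Q$-polynomial schemes with sufficiently many classes; see Corollary \ref{cor:large}.
In particular, the Krein matrix of a primitive $Q$-polynomial scheme with many classes is irreducible tridiagonal or circular Hessenberg.
Part of our proof is by compactness.
We do not determine the finite set of exceptions, which we conjecture to be empty.

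The proof requires that the multiplicities $m_0,m_1,\ldots,m_d$ be unimodal.
For symmetric $Q$-polynomial schemes, this was conjectured by Bannai and Ito \cite[p.~205]{BI}.
Stanton conjectured that $m_i\le m_{i+1}$ and $m_i\le m_{d-i}$ for $i<d/2$.
These inequalities were obtained by Caughman and Sagan \cite{CS} for dual thin schemes, and by Pascasio \cite{Pas} for distance-regular graphs.
In Theorem \ref{thm:logconcave} we derive both conjectures, for all commutative $Q$-polynomial schemes, from the strong subadditivity of quantum entropy.
We know of no earlier proof in this generality, although the argument is short and may have been noticed by others.

The sections are arranged in the following way.
Section \ref{sec:def} contains the definitions and the statements of the main results.
In Section \ref{sec:mult} we treat the multiplicities, and in Section \ref{sec:short} we reduce to short schemes.
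In Sections \ref{sec:three} and \ref{sec:z2} we obtain some inequalities for the Krein parameters.
In Section \ref{sec:proof} we prove Theorem \ref{thm:main}.
In Section \ref{sec:six} we describe the family with cogirth $6$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$Q$-polynomial schemes and Hessenberg matrices}\label{sec:def}

In this section we fix our notation and state the main results.
The basic facts recalled here can be found in \cite[Chapter II]{BI}.

Throughout the paper, $\X=(X,\{R_j\}_{j=0}^d)$ denotes a commutative association scheme with $d\ge1$ classes and $n=|X|$ points.
Let $\M$ denote its Bose--Mesner algebra over $\C$.
Let $E_0=n^{-1}J,E_1,\ldots,E_d$ denote the primitive idempotents of $\M$.
The rank $m_l$ of $E_l$ is called the $l$th \emph{multiplicity}.

We regard the elements of $\M$ as functions on $X\times X$.
\emph{Products, powers and absolute values of elements of $\M$ are taken entrywise.}
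An ordinary matrix product that involves an element of $\M$ is written with a dot.
A bar means complex conjugation, and a dagger means the conjugate transpose.
For $F\in\M$, let $\av F$ denote the mean of the $n^2$ entries of $F$, and put $\|F\|^2=\av{|F|^2}$.

Define
\[
 z_l=\frac{n}{m_l}E_l\qquad\qquad(0\le l\le d).
\]
Thus $z_0=1$, and each $z_l$ is a Gram matrix of unit vectors.
Complex conjugation permutes the $z_l$, and $\av{z_k\bar z_l}=\delta_{kl}/m_l$.
For $F\in\M$ we therefore have
\begin{equation}\label{eq:coef}
 F=\sum_{l=0}^d[F]_l\,z_l,\qquad [F]_l=m_l\av{F\bar z_l},\qquad F\cdot E_l=n\av{F\bar z_l}E_l .
\end{equation}
We say that $z_l$ \emph{occurs} in $F$ whenever $[F]_l\ne0$.
By the Krein conditions, each product $z_jz_k$ is a convex combination of the $z_l$.
Comparing ranks gives the \emph{absolute bound}: the sum of $m_l$ over the $z_l$ that occur in $z_jz_k$ is at most $m_jm_k$.

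Abbreviate $z=z_1$ and $m=m_1$.
Define a matrix $H$ by
\[
 H_{ij}=[zz_j]_i\qquad\qquad(0\le i,j\le d).
\]
Up to normalization, $H$ is the first Krein matrix.
Recall that $H$ is \emph{Hessenberg} whenever $H_{ij}=0$ for $i>j+1$ and $H_{ij}\ne0$ for $i=j+1$.
It is \emph{circular Hessenberg} whenever, in addition, $H_{0d}\ne0$ and $H_{ij}=0$ for $1<j-i<d$ \cite{Lee}.

\begin{definition}
The scheme $\X$ is called \emph{$Q$-polynomial} (with respect to the given ordering of the $E_l$) whenever $H$ is Hessenberg.
Equivalently, $z_i$ is a polynomial of degree $i$ in $z$ for $0\le i\le d$.
\end{definition}

From now on assume that $\X$ is $Q$-polynomial.
Then $z$ takes $d+1$ distinct values on the $d+1$ relations, and $\X$ is symmetric if and only if $z$ is real.
By \eqref{eq:coef}, $z_j$ occurs in $\bar zz_l$ if and only if $z_l$ occurs in $zz_j$.
Consequently
\begin{equation}\label{eq:lower}
 [\bar zz_l]_j=0\quad\text{if}\quad j<l-1,\qquad\qquad [\bar zz_l]_{l-1}>0\qquad\quad(1\le l\le d).
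\end{equation}

\begin{definition}
The \emph{cogirth} of $\X$ is the integer $g$ such that $\bar z=z_{g-1}$.
Equivalently, $g$ is the least positive integer such that $\av{z^g}\ne0$.
We call $\X$ \emph{short} whenever $g\ge3$ and $d=g-1$.
\end{definition}

\noindent
Observe that $\X$ is symmetric if and only if $g=2$.

\begin{example}\label{ex:cyclic}
Let $X=\mathbb Z/g\mathbb Z$ with $g\ge3$, and let $R_j=\{(x,y):y-x=j\}$.
Let $q$ denote a primitive $g$th root of unity, and put $z_l(x,y)=q^{l(y-x)}$.
This scheme is short with cogirth $g$, and $m=1$.
We call it \emph{cyclic}.
The matrix $H$ is a cyclic permutation matrix, so it is circular Hessenberg.
\end{example}

\begin{note}
Fix $x\in X$, and let $A^*$ denote the diagonal matrix with $(y,y)$-entry $z(y,x)$.
The $x$th columns of $z_0,\ldots,z_d$ form a basis for the primary module, and $H$ represents $A^*$ in this basis.
If $\X$ is also $P$-polynomial, then its first adjacency matrix and $A^*$ act on the primary module as a Hessenberg pair.
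For a cyclic scheme with $d\ge3$, this is a circular Hessenberg pair from the family in \cite[Example 5.1]{Lee}.
\end{note}

Our first result concerns the multiplicities.

\begin{theorem}\label{thm:logconcave}
For every $Q$-polynomial scheme the following {\rm(i), (ii)} hold.
\begin{enumerate}[\normalfont(i)]
\item $m_{i-1}m_{i+1}\le m_i^2$ for $1\le i\le d-1$. In particular, $\{m_i\}_{i=0}^d$ is unimodal.
\item $m_i\le m_j$ whenever $0\le i\le j$ and $i+j\le d$.
\end{enumerate}
\end{theorem}

\noindent
This theorem is proved in Section \ref{sec:mult}.
The next result is our main theorem.

\begin{theorem}\label{thm:main}
Up to isomorphism, there are only finitely many short $Q$-polynomial schemes that have cogirth at least $7$ and are not cyclic.
\end{theorem}

\begin{corollary}\label{cor:large}
There exists a constant $d_0$ such that every $Q$-polynomial scheme $\X$ with $d\ge d_0$ classes satisfies one of the following {\rm(i)--(iii)}.
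\begin{enumerate}[\normalfont(i)]
\item $\X$ is symmetric, and $H$ is irreducible tridiagonal.
\item $\X$ is the cyclic scheme on $d+1$ points, and $H$ is circular Hessenberg.
\item $\X$ consists of two or more disjoint copies of the cyclic scheme on $d$ points, together with one relation that contains all pairs of points from different copies.
\end{enumerate}
In particular, if $\X$ is primitive then {\rm(i)} or {\rm(ii)} holds.
\end{corollary}

\noindent
Theorem \ref{thm:main} and Corollary \ref{cor:large} are proved in Section \ref{sec:proof}.
We expect that there are no exceptions at all.

\begin{conjecture}
Every short $Q$-polynomial scheme with cogirth at least $7$ is cyclic.
\end{conjecture}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The multiplicities}\label{sec:mult}

In this section we prove Theorem \ref{thm:logconcave}.
By a \emph{state} on a finite-dimensional Hilbert space we mean a positive semidefinite operator $\Theta$ with trace $1$.
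Its \emph{entropy} is $S(\Theta)=-\tr(\Theta\log\Theta)$.
If $\Theta$ is a multiple of a projection of rank $r$, then $S(\Theta)=\log r$.

\begin{lemma}[Lieb and Ruskai \cite{LR}]\label{lem:ssa}
Let $\Theta_{123}$ denote a state on $V_1\otimes V_2\otimes V_3$.
Let $\Theta_{12},\Theta_{23},\Theta_1,\Theta_2,\Theta_3$ denote its partial traces, where the subscript lists the factors that are kept.
Then
\[
 S(\Theta_{123})+S(\Theta_2)\le S(\Theta_{12})+S(\Theta_{23}),\qquad
 S(\Theta_1)+S(\Theta_3)\le S(\Theta_{12})+S(\Theta_{23}).
\]
\end{lemma}

For the rest of the paper, fix unit vectors $u_x\in\C^m$ $(x\in X)$ such that $z(x,y)=u_x^\dagger u_y$.
Let $U_i$ denote the matrix with columns $u_x^{\otimes i}$.
Observe that $U_i^\dagger U_i=z^i$.

\begin{lemma}\label{lem:state}
There exists a state on $(\C^m)^{\otimes d}$ with the following property: for $0\le i\le d$, the partial trace that keeps any $i$ of the factors is a multiple of a projection of rank $m_i$.
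\end{lemma}
\begin{proof}
For $0\le i,l\le d$ we have $(U_i\cdot E_l)^\dagger(U_i\cdot E_l)=n\av{z^i\bar z_l}E_l$.
The scalar $\av{z^i\bar z_l}$ is zero for $l>i$ and positive for $l=i$.
Therefore $U_i\cdot E_l=0$ for $l>i$, and
\[
 \Omega_i=U_i\cdot E_i\cdot U_i^\dagger=\sum_{x,y\in X}E_i(x,y)\,(u_xu_y^\dagger)^{\otimes i}
\]
is a positive multiple of a projection of rank $m_i$.
Let $i\ge1$.
Since $\tr(u_xu_y^\dagger)=\bar z(x,y)$, tracing out any one factor of $\Omega_i$ yields $U_{i-1}\cdot(\bar zE_i)\cdot U_{i-1}^\dagger$.
By \eqref{eq:lower}, the element $\bar zE_i$ is a combination of the $E_l$ with $l\ge i-1$.
The terms with $l\ge i$ are annihilated by $U_{i-1}$.
So the partial trace is a positive multiple of $\Omega_{i-1}$.
Hence $\Omega_d/\tr\Omega_d$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
Apply Lemma \ref{lem:ssa} to a partial trace of the state in Lemma \ref{lem:state}.
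For (i), use the first inequality with $V_1,V_2,V_3$ consisting of $1$, $i-1$, $1$ factors.
For (ii), use the second inequality with $V_1,V_2,V_3$ consisting of $i$, $j-i$, $i$ factors.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The reduction to short schemes}\label{sec:short}

The reduction in this section is due to Leonard \cite{Leo90} and Munemasa \cite{Mun}.
We include a proof in our notation.

\begin{proposition}\label{prop:short}
Assume that $\X$ has cogirth $g\ge3$.
Then the following {\rm(i)--(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item $\bar z_i=z_{g-i}$ for $0<i<g$.
\item Suppose that $\X$ is not short. Then $d=g$, and $z$ vanishes on exactly one relation. The complement of this relation is an equivalence relation. Each equivalence class carries a short $Q$-polynomial scheme with cogirth $g$.
\item If $\X$ is short and $m=1$, then $\X$ is cyclic.
\end{enumerate}
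\end{proposition}
\begin{proof}
Define $l'$ by $\bar z_l=z_{l'}$.

(i): Since $\av{z^iz^{g-i}}>0$, there exists $j$ such that $z_j$ occurs in $z^i$ and $z_{j'}$ occurs in $z^{g-i}$.
We have $j\le i$ and $j'\le g-i$.
Also $j\ne0$, because $\av{z^i}=0$.
By the Krein conditions $\av{z^jz^{j'}}>0$, so $j+j'\ge g$.
Therefore $j=i$ and $i'=g-i$.

(ii): Here $d\ge g$.
By (i), the map $l\mapsto l'$ preserves $\{g,\ldots,d\}$.
The element $zz_{g-1}=|z|^2$ is real and has degree $g$ in $z$, so $g'=g$.
Suppose that $d>g$.
Then $z_{g+1}$ occurs in $z_2z_{g-1}=z_2\bar z$.
By \eqref{eq:coef}, $z_{g-2}$ occurs in $\bar zz_{(g+1)'}$.
This contradicts \eqref{eq:lower}, so $d=g$.

Apply \eqref{eq:lower} with $l=g$ and conjugate, to get $zz_g=\gamma z+(1-\gamma)z_g$ with $\gamma>0$.
Evaluate this at a pair where $z$ is not real.
Since $z_g$ is real, we find that $z_g=\gamma$ at this pair, and then that $\gamma=1$.
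Thus $z_g=1$ wherever $z\ne0$.
Since $z_g$ is not constant, $z$ vanishes on exactly one relation, and $z_g\ne1$ on it.
As $z_g$ is a Gram matrix of unit vectors, the condition $z_g(x,y)=1$ defines an equivalence relation.
Each class $Y$ carries a commutative scheme with $g$ relations.
For $0<i<g$, the polynomial that expresses $z_i$ in terms of $z$ has constant term $0$, because $z_i,z,\ldots,z^i$ all have mean $0$.
So $E_1,\ldots,E_{g-1}$ are block diagonal.
Their blocks on $Y$, together with $|Y|^{-1}J$, are $g$ nonzero orthogonal idempotents.
These are the primitive idempotents of the scheme on $Y$, and the last assertion follows.

(iii): Each $z^i$ has rank one and diagonal entries $1$, so $z^i=z_i$ for $i<g$.
Hence $n=\sum_l m_l=g$ and $z^g=z\bar z=1$.
The $u_x$ are $g$ distinct scalars whose ratios are $g$th roots of unity, so $\X$ is cyclic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
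\section{Three constraints on the Krein parameters}\label{sec:three}

In Sections \ref{sec:three}--\ref{sec:proof} we use the following notation.

\begin{notation}\label{not:main}
Assume that $\X$ is short, with $g\ge7$ and $m\ge2$.
Subscripts are read modulo $g$, so $\bar z_l=z_{-l}$ and $m_l=m_{-l}$.
Let $\Lambda=\{3,4,\ldots,g-3\}$.
Define nonnegative scalars $\alpha$ and $p_l$ by
\begin{equation}\label{eq:basic}
 z^2=\alpha z+(1-\alpha)z_2,\qquad\qquad |z|^2=\sum_{l=0}^{g-1}p_lz_l .
\end{equation}
By \eqref{eq:coef} we have $p_l=p_{-l}$, $p_0=1/m$ and $p_1=\alpha$.
Abbreviate
\[
 p=p_2,\qquad s=\sum_{l=2}^{g-2}p_l=1-2\alpha-\frac1m,\qquad
 \eps=\alpha^2+\frac1m,\qquad \rho=\frac{m}{m_2},\qquad \sigma=\frac{m_2}{m_3}.
\]
\end{notation}

By Theorem \ref{thm:logconcave}(i) and since $m_i=m_{g-i}$,
\begin{equation}\label{eq:unimodal}
 m_l\ge m_i\qquad\qquad(1\le i\le l\le g-i).
\end{equation}
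The two elements in \eqref{eq:basic} have the same norm.
This gives
\begin{equation}\label{eq:fourth}
 \eps=(1-\alpha)^2\rho-m\sum_{l=2}^{g-2}\frac{p_l^2}{m_l}.
\end{equation}

We now obtain three constraints on the scalars $p_l$.
The first is dual to the fact that a regular tournament on more than one vertex contains a directed triangle.

\begin{lemma}\label{lem:middle}
There exists $l\in\Lambda$ such that $p_l>0$.
Consequently $m_3\le m^2$.
\end{lemma}
\begin{proof}
Let $V$ denote the column space of $E_1$.
For $w\in X$, let $D_l$ denote the diagonal matrix with $(x,x)$-entry $m_lz_l(w,x)$.
Let $B_l$ denote the operator $E_1\cdot D_l\cdot E_1$ on $V$.
Then $B_0=I$ and $B_l^\dagger=B_{-l}$.
Since $\sum_lm_lz_l=nI$, we have $\sum_lB_l=m\Pi$, where $\Pi$ is the orthogonal projection onto the span of the $w$th column $v$ of $E_1$.
The vector $D_lv$ is the $w$th column of $m_l\bar z_lE_1\in\M$.
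So by \eqref{eq:coef}, $v$ is an eigenvector for $B_l$ with a real eigenvalue.

We average some traces over $w$.
The average of $\tr(B_{l_1}\cdots B_{l_r})$ is a linear combination of the scalars
\[
 \avg_{w\in X}\ z_{l_1}(w,x_1)\cdots z_{l_r}(w,x_r)\qquad\qquad(x_1,\ldots,x_r\in X).
\]
Since $z_l\cdot z_l=(n/m_l)z_l$, the sum of the squared absolute values of these scalars is a multiple of $\av{z_{l_1}\cdots z_{l_r}}$.
Put $T=B_1+B_2$.
A product of one, two or three factors from $\{z_1,z_2\}$ is a combination of $z,\ldots,z^6$, and hence has mean $0$.
Therefore $\tr T^2$ and $\tr T^3$ have average $0$.
Also,
\[
 \avg_{w\in X}\ \tr(B_lB_l^\dagger)=m_l\sum_{x,y\in X}|E_1(x,y)|^2\,\bar z_l(x,y)=m^2p_l .
\]

Suppose that $p_l=0$ for all $l\in\Lambda$.
Then $B_l=0$ for $l\in\Lambda$, so $T+T^\dagger=m\Pi-I$.
Hence $Tv=\frac12(m-1)v$.
The average of $\tr(T^2T^\dagger)=m\tr(T^2\Pi)-\tr T^2-\tr T^3$ is therefore $m(m-1)^2/4$.
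Expanding $\tr(T+T^\dagger)^3$ and averaging, we obtain
\[
 (m-1)^3-(m-1)=\tfrac32\,m(m-1)^2 .
\]
This is false for $m\ge2$, and the first assertion follows.
The second follows from \eqref{eq:unimodal} and the absolute bound for $z\bar z$.
\end{proof}

The second constraint comes from the Hessenberg shape of $H$.

\begin{lemma}\label{lem:flow}
We have $\dfrac{p_l}{m_l}<\dfrac{1-\alpha}{2m_2}$ for $2\le l\le g-2$.
\end{lemma}
\begin{proof}
If $2l\ne g$ then $2p_l\le s<1-\alpha$, and we are done by \eqref{eq:unimodal}.
So assume that $g=2h$ and $l=h$.
Note that $h\ge4$.
Define
\[
 W(j,k)=m_jm_k\av{zz_j\bar z_k}=m_j[zz_j]_k=m_k[\bar zz_k]_j\qquad\quad(0\le j,k\le g-1).
\]
These scalars are nonnegative, and $W(j,k)=W(-k,-j)$.
Row $j$ and column $j$ of $W$ both have sum $m_j$.
Hence the sum of $W(j,k)$ over $j\le h<k$ is equal to the sum over $k\le h<j$.
Since $H$ is Hessenberg, the first sum is $W(h,h+1)$.
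The second sum contains the terms indexed by the three distinct pairs $(h+1,2)$, $(g-2,h-1)$, $(g-1,0)$.
The first two of these terms are equal, and the third is $1$.
Therefore
\begin{equation}\label{eq:cut}
 W(h,h+1)>2W(h+1,2).
\end{equation}
Next we evaluate $m_{h+1}\av{z^2\bar z\,\bar z_{h+1}}$ using each equation in \eqref{eq:basic}.
In the second evaluation we keep only the terms of $|z|^2$ with subscripts $-1$ and $h$.
This yields
\[
 \alpha p_{h+1}+\frac{1-\alpha}{m_2}W(h+1,2)\ \ge\ \alpha p_{h+1}+\frac{p_h}{m_h}W(h,h+1).
\]
Combine this with \eqref{eq:cut} to finish the proof.
\end{proof}

The third constraint comes from the commutativity of multiplication of functions on $X$.

\begin{lemma}\label{lem:bessel}
We have $\alpha^2\le2p(1-\alpha)\rho$.
\end{lemma}
\begin{proof}
We may assume that $\alpha>0$.
Put $a=m\alpha$.
Regard the column space $V$ of $E_1$ as a space of functions on $X$, with inner product $\avg_x f(x)\overline{f'(x)}$.
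Let $f_1,\ldots,f_m$ denote an orthonormal basis for $V$.
Then $\sum_if_i(x)\bar f_i(y)=K(x,y)$, where $K=mz$.
By \eqref{eq:coef} and \eqref{eq:basic},
\[
 \avg_y K(x,y)^2f(y)=af(x)=\avg_y|K(x,y)|^2f(y)\qquad\quad(f\in V).
\]
Define $\varphi_{ij}^k=\avg_xf_i(x)f_j(x)\bar f_k(x)$, and note that $\varphi_{ij}^k=\varphi_{ji}^k$.
The above equations, and the orthogonality of $V$ and $\bar V$, give
\begin{equation}\label{eq:phi}
 \sum_{i,j}\bar\varphi_{ij}^r\,f_if_j=af_r,\qquad
 \sum_{i,j}\varphi_{ij}^u\bar\varphi_{ij}^r=a\delta_{ru}=\sum_{i,k}\varphi_{ir}^k\bar\varphi_{iu}^k,\qquad
 \sum_{i,k}\varphi_{ir}^k\varphi_{ku}^i=0 .
\end{equation}

Think of $\varphi$ as a vertex whose lower indices are incoming arcs and whose upper index is an outgoing arc.
For $\bar\varphi$, reverse the directions.
A tournament on four vertices with out-degrees $1,1,2,2$ then prescribes a complete contraction of two copies of $\varphi$ with two copies of $\bar\varphi$.
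Up to isomorphism there is only one such tournament, so all these contractions have a common value $t$.
Complex conjugation reverses the tournament, so $t$ is real.

We consider some arrays indexed by $(i,j,k,l)$, with the standard inner product $(\ ,\ )$.
Let $S_1$ have entries $\sum_r\varphi_{ir}^k\bar\varphi_{lr}^j$.
Obtain $S_2$ from $S_1$ by exchanging both $i,j$ and $k,l$.
Obtain $S_3$ by exchanging only $i,j$, and $S_4$ by exchanging only $k,l$.
By \eqref{eq:phi}, each of these arrays has squared length $ma^2$, and $(S_1,S_2)=(S_3,S_4)=0$.
Each of the four remaining inner products is a contraction along a tournament, and so equals $t$.
Thus $S_1+S_2-S_3-S_4$ has squared length $4ma^2-8t$.
Hence $t\le ma^2/2$.

Let $T_1$ have entries $\sum_r\varphi_{ij}^r\varphi_{rk}^l$.
Obtain $T_2,T_3$ from $T_1$ by permuting $i,j,k$ cyclically.
Each has squared length $ma^2$, and any two have inner product $t$.
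So $T=T_1+T_2+T_3$ satisfies $(T,T)\le6ma^2$.
Let $G$ have entries $\avg_xf_i(x)f_j(x)f_k(x)\bar f_l(x)$.
By \eqref{eq:phi} we have $(G,T)=3ma^2$.
The Cauchy--Schwarz inequality now gives $(G,G)\ge\frac32ma^2=\frac32m^3\alpha^2$.
On the other hand, by \eqref{eq:basic},
\[
 (G,G)=m^4\av{z^3\bar z}=m^3\big(\alpha^2+p(1-\alpha)\rho\big).
\]
Comparing these two facts, we obtain the inequality.
\end{proof}

We combine the three constraints.

\begin{proposition}\label{prop:params}
The following {\rm(i)--(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item $\frac12(1-\alpha)(1+\frac1m)\rho<\eps\le\rho$. In particular, $\rho\le4\eps$.
\item $m_2>m$.
\item $p\ge\dfrac14-\dfrac1{6(1-\alpha)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:middle} we have $s>0$, so $\alpha<\frac12(1-\frac1m)$.

(i): The inequality $\eps\le\rho$ is clear from \eqref{eq:fourth}.
By \eqref{eq:fourth} and Lemma \ref{lem:flow}, we have $\eps>(1-\alpha)(1-\alpha-\frac s2)\rho$.
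Finally $1-\alpha-\frac s2=\frac12(1+\frac1m)$.

(ii): We have $\eps<\frac14(1+\frac1m)^2$ and $1-\alpha>\frac12(1+\frac1m)$.
So $\rho<1$ by (i).

(iii): Suppose that $p=0$.
Then $\alpha=0$ by Lemma \ref{lem:bessel}, and (i) becomes $m_2>m(m+1)/2$.
This is impossible, since $z_2=z^2$ is the Gram matrix of the symmetric tensors $u_x^{\otimes2}$.
Thus $p>0$.
Now $z_2$, $z_{-2}$ and some $z_l$ with $l\in\Lambda$ occur in $z\bar z$.
By \eqref{eq:unimodal} and the absolute bound, $3m_2\le m^2$.
In other words $1/m\le\rho/3$.
By this, (i) and Lemma \ref{lem:bessel},
\[
 \tfrac12(1-\alpha)\rho\le\eps\le2p(1-\alpha)\rho+\tfrac13\rho .
\]
Solve this inequality for $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The products $zz_2$ and $\bar zz_2$}\label{sec:z2}

We keep Notation \ref{not:main}.
In the previous section we compared $m_2$ with $m$.
Here we collect the formulas that will be used to compare $m_3$ with $m_2$.
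Define $c_l=[\bar zz_2]_l$ and $\beta=[zz_2]_3$.
By \eqref{eq:coef} and \eqref{eq:basic},
\begin{equation}\label{eq:zz2}
 c_0=0,\qquad c_1=(1-\alpha)\rho,\qquad c_{-1}=p\rho,\qquad
 zz_2=p\rho\,z+c_2z_2+\beta z_3 .
\end{equation}
The coefficients of each product have sum $1$.
Therefore
\begin{equation}\label{eq:mass}
 \beta=1-c_2-p\rho,\qquad\qquad 0\le\sum_{l\in\Lambda}c_l\le\beta-c_{-2}.
\end{equation}
Also observe that $p_l\le1-2p$ for $l\in\Lambda$.
Since $3\ne g-3$, we have $2p_3\le1-2p$.

\begin{lemma}\label{lem:ident}
We have
\begin{align}
 \beta^2&=\frac{(1-\alpha)^2\rho+c_{-2}^2}{\sigma}+\sum_{l\in\Lambda}c_l^2\,\frac{m_3}{m_l},\label{eq:I1}\\
 (1-\alpha)c_{-2}&=pc_2+\beta p_3\sigma,\label{eq:I2}\\
 (1-\alpha-p)c_2&=\alpha(1-\alpha)+pc_{-2}+\sum_{l\in\Lambda}p_lc_l\,\frac{m_2}{m_l}.\label{eq:I3}
\end{align}
Moreover, for $l\in\Lambda$,
\begin{equation}\label{eq:I4}
 (1-\alpha)c_l\le p\,(c_{-l}+\beta\delta_{l,3})+(1-2p)\frac{m_l}{m_3}.
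\end{equation}
\end{lemma}
\begin{proof}
The equations \eqref{eq:I1}, \eqref{eq:I2}, \eqref{eq:I3} are the respective identities
\[
 \|zz_2\|^2=\|\bar zz_2\|^2,\qquad
 \av{z^2(\bar zz_2)}=\av{|z|^2(zz_2)},\qquad
 \av{\bar z^2(zz_2)}=\av{|z|^2(\bar zz_2)},
\]
expanded by means of \eqref{eq:basic}, \eqref{eq:zz2} and $\av{z_jz_k}=\delta_{j,-k}/m_j$.

To get \eqref{eq:I4}, put $t_j=[z\bar z_l]_j$.
Expanding $\av{z^2(\bar z\bar z_l)}=\av{|z|^2(z\bar z_l)}$ by \eqref{eq:basic}, we obtain
\[
 \frac{\alpha p_l+(1-\alpha)c_l}{m_l}=\sum_j\frac{p_jt_j}{m_j}.
\]
By \eqref{eq:coef},
\[
 t_0=t_{-1}=0,\qquad \frac{t_1}{m}=\frac{p_l}{m_l},\qquad
 \frac{t_2}{m_2}=\frac{c_{-l}}{m_l},\qquad \frac{t_{-2}}{m_2}=\frac{\beta\delta_{l,3}}{m_l}.
\]
The $t_j$ are nonnegative with sum $1$.
So the terms with $j\in\Lambda$ contribute at most $(1-2p)/m_3$ to the sum, and \eqref{eq:I4} follows.
\end{proof}

\begin{corollary}\label{cor:c2}
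We have $c_{-2}\le\frac12\beta\sigma+6\alpha$ and $c_2\le3\sigma+10\alpha$.
\end{corollary}
\begin{proof}
Abbreviate $e=(1-2p)\beta\sigma$.
By \eqref{eq:mass}, \eqref{eq:I2} and \eqref{eq:I3},
\[
 c_{-2}\le\alpha+pc_2+\tfrac12e,\qquad\qquad (1-p)c_2\le2\alpha+pc_{-2}+e .
\]
Eliminate $c_2$ to get $(1-p-p^2)c_{-2}\le(1+p)(\alpha+\frac12e)$.
Since $0\le p\le\frac12$, we have $1+p\le6(1-p-p^2)$ and $(1+p)(1-2p)\le1-p-p^2$.
This proves the first inequality.
The second follows from the first and $c_2\le4\alpha+c_{-2}+2e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We first bound $n$ in terms of $m$.
The idea of combining Galois conjugation with a packing argument is taken from Martin and Williford \cite{MW}, who treated symmetric schemes.

\begin{lemma}\label{lem:boundedm}
With reference to Notation {\rm\ref{not:main}}, $n$ is bounded by a function of $m$.
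\end{lemma}
\begin{proof}
By \eqref{eq:unimodal} and Proposition \ref{prop:params}(ii), the only primitive idempotents of rank $m$ are $E_1$ and $E_{-1}$.
A field automorphism of $\C$ permutes the primitive idempotents and preserves their ranks, so it sends $z$ to $z$ or $\bar z$.
Hence each value $\zeta$ of $z$ has degree at most $2$ over $\mathbb Q$, and $|\zeta|^2$ is rational.

The vectors $u_x$ are distinct, since $z=1$ only on the diagonal.
If $|z(x,y)|=1$ then $u_y=z(x,y)u_x$.
So the values of $z$ with absolute value $1$ form a finite group.
By the above comments this group has order at most $6$.
Therefore the map $x\mapsto u_xu_x^\dagger$ is at most six-to-one.
Its image $Y$ lies on the unit sphere in the $m^2$-dimensional Euclidean space of Hermitian matrices.
The squared distance between the images of $x$ and $y$ is $2-2|z(x,y)|^2$.

Since $m\ge2$, the function $z$ has a value $\zeta$ with $|\zeta|<1$.
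Choose such a value with $|\zeta|$ maximal, and let $k$ denote the valency of the corresponding relation.
This relation realizes the minimum distance in $Y$.
By comparing volumes, a point of $Y$ has at most $3^{m^2}$ points of $Y$ at the minimum distance.
So $k\le6\cdot3^{m^2}$.
By \eqref{eq:coef}, $k\bar\zeta$ is an eigenvalue of the adjacency matrix of the relation.
Hence the rational number $k^2|\zeta|^2$ is an integer, and $1-|\zeta|^2\ge k^{-2}$.
Thus the minimum distance in $Y$ is bounded below in terms of $m$, and so $|Y|$ is bounded in terms of $m$.
\end{proof}

It remains to bound $m$.
\emph{In Lemmas {\rm\ref{lem:alpha}}--{\rm\ref{lem:angles}} we assume that there is a sequence of schemes as in Notation {\rm\ref{not:main}} along which $m\to\infty$.}
The cogirth may vary.
All limits and the symbols $O$, $o$ refer to this sequence.
We will reach a contradiction from the fact that a matrix product of entrywise nonnegative matrices has nonnegative trace.

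\begin{lemma}\label{lem:alpha}
We have $\alpha\to0$, $\rho\to0$ and $\liminf p\ge\frac1{12}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:params} it suffices to show that $\alpha\to0$.
Suppose that $\alpha\to\alpha_0>0$ along a subsequence.
By \eqref{eq:unimodal} and \eqref{eq:fourth},
\[
 \eps\ge\rho\big((1-\alpha)^2-s^2\big)=\rho\,(\alpha+\tfrac1m)(1-\alpha+s).
\]
Hence $\rho(1-\alpha+s)\le\alpha_0+o(1)$.

Let $\eta=e^{2\pi i/3}$ and $F=|z|^2+\Re(\eta z^2)$.
The element $F\in\M$ is entrywise nonnegative.
Put $\omega_l=m[F]_l/m_l$.
By \eqref{eq:coef}, the matrix $(m/n)F$ has eigenvalue $\omega_l$ on the column space of $E_l$.
We have $\omega_{-l}=\bar\omega_l$ and
\[
 \omega_0=1,\qquad \omega_1=\alpha\Big(1+\frac\eta2\Big)=\frac{\sqrt3}2\,\alpha e^{\pi i/6},\qquad
 \omega_2=\rho\Big(p+\frac{1-\alpha}2\,\eta\Big),\qquad \omega_l=\frac{mp_l}{m_l}\quad(l\in\Lambda).
\]
Since $2p\le s\le1-\alpha$, we have $|\omega_2|\le\frac12\rho(1-\alpha)$.
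Also $|\omega_l|\le\rho s$ for $l\in\Lambda$.
Therefore $|\omega_l|\le\frac12\alpha_0+o(1)$, uniformly for $2\le l\le g-2$.
Moreover $\sum_{l=2}^{g-2}m_l|\omega_l|\le m(s+1-\alpha)\le2m$.

Fix a positive integer $N\equiv6\pmod{12}$.
The $N$th matrix power of $F$ has nonnegative trace, so
\[
 0\le\sum_lm_l\omega_l^N\le1-2m\Big(\frac{\sqrt3}2\alpha\Big)^N+2m\Big(\frac{\alpha_0}2+o(1)\Big)^{N-1}.
\]
Divide by $m$ and take the limit, to get $3^{N/2}\alpha_0\le2$.
This is false for large $N$.
\end{proof}

\begin{lemma}\label{lem:growth}
We have $\sigma=O(\rho)$.
\end{lemma}
\begin{proof}
Suppose that $\rho/\sigma\to0$ along a subsequence.
Since $\alpha^2\le\rho$, also $\alpha^2/\sigma\to0$.
Using Corollary \ref{cor:c2} twice,
\[
 \frac{c_{-2}^2}{\sigma}\le\frac{\beta c_{-2}}2+\frac{6\alpha c_{-2}}\sigma
 \le\frac{\beta c_{-2}}2+3\alpha+\frac{36\alpha^2}\sigma=\frac{\beta c_{-2}}2+o(1).
\]
Let $\Sigma$ denote the sum over $\Lambda$ in \eqref{eq:I1}.
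By \eqref{eq:I1}, \eqref{eq:mass} and \eqref{eq:unimodal},
\begin{equation}\label{eq:squeeze}
 \beta^2-\tfrac12\beta c_{-2}-o(1)\le\Sigma\le\beta(\beta-c_{-2}).
\end{equation}
Hence $\beta c_{-2}\to0$.
Since $c_{-2}\le\beta$, we get $c_{-2}\to0$.
By \eqref{eq:I2} and since $p$ is bounded away from $0$, we get $c_2\to0$.
Now $\beta\to1$ by \eqref{eq:mass}, and $\Sigma\to1$ by \eqref{eq:squeeze}.

The sum $\Sigma$ is at most the maximum of $c_lm_3/m_l$ over $l\in\Lambda$.
So for each scheme we can choose $l\in\Lambda$ in such a way that $c_l\to1$ and $m_l/m_3\to1$.
If $l=3$ then $c_{-l}\le1-c_l$.
Thus in every case $c_{-l}+\beta\delta_{l,3}\le1+o(1)$.
Now \eqref{eq:I4} gives $1\le p+(1-2p)+o(1)$.
This contradicts Lemma \ref{lem:alpha}.
\end{proof}

\begin{lemma}\label{lem:moments}
We have $m\alpha^3\to\infty$, $\rho=O(\alpha^2)$ and $\av{|z|^6}=O(\alpha^4/m)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:middle} we have $1/m\le m/m_3=\rho\sigma$.
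By Lemma \ref{lem:growth} and Proposition \ref{prop:params}(i), we have $\rho\sigma=O(\eps^2)$.
Since $\eps\to0$, it follows that $1/m=o(\eps)$, so $\eps/\alpha^2\to1$.
Hence $\rho$ and $\sigma$ are $O(\alpha^2)$, and $m\alpha^4$ is bounded away from $0$ for large $m$.
As $\alpha\to0$, we get $m\alpha^3\to\infty$.

By Corollary \ref{cor:c2} we have $c_2=O(\alpha)$.
So by \eqref{eq:basic} and \eqref{eq:zz2},
\[
 \|z^2\|^2\le\frac{\alpha^2+\rho}m=O\Big(\frac{\alpha^2}m\Big),\qquad
 \|zz_2\|^2\le\frac{\rho\,(\rho+c_2^2+\sigma)}{m}=O\Big(\frac{\alpha^4}m\Big).
\]
The last assertion now follows from $z^3=\alpha z^2+(1-\alpha)zz_2$.
\end{proof}

Next we examine the distribution of $z/\alpha$.
Define a probability measure $\nu$ on $\C$ by
\[
 \int\psi(w)\,d\nu=m\,\big\langle|z|^2\,\psi(z/\alpha)\big\rangle .
\]
It is invariant under complex conjugation.
Since $m\av{z^2\bar z}=\alpha$ and $\av{z^3}=\av{z^4}=0$,
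\begin{equation}\label{eq:nu}
 \int w\,d\nu=1,\qquad\quad\int\frac{w^3}{|w|^2}\,d\nu=0,\qquad\quad\int\frac{w^4}{|w|^2}\,d\nu=0 .
\end{equation}
The integrands are given the value $0$ at $w=0$, which makes them continuous.
By Lemma \ref{lem:moments} we have $\int|w|^4\,d\nu=O(1)$.
After passing to a subsequence, we may therefore assume that $\nu$ converges weakly to a probability measure $\nu_\infty$.
The integrands in \eqref{eq:nu} are uniformly integrable, so \eqref{eq:nu} holds for $\nu_\infty$.

\begin{lemma}\label{lem:angles}
The support of $\nu_\infty$ contains points $w_1,w_2,w_3$, not necessarily distinct, such that $\Re(w_1w_2w_3)<0$.
\end{lemma}
\begin{proof}
Suppose not.
The support is closed under conjugation, so on the support we have $\Re(w^3)\ge0$ and $\Re(w^2\bar w)\ge0$.
By the second equation in \eqref{eq:nu}, $\Re(w^3)=0$ on the support.
Hence each nonzero point of the support has argument $\pm\pi/6$ or $\pm\pi/2$.
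By the first equation in \eqref{eq:nu}, the argument $\pi/6$ occurs.
Then the arguments $\pm\pi/2$ do not occur, because $\cos(\pi/2+\pi/2+\pi/6)<0$.
Thus $\Re(w^4)<0$ at every nonzero point of the support.
This contradicts the third equation in \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:short}(iii) and Lemma \ref{lem:boundedm}, it suffices to show that the above sequence does not exist.
Let $w_1,w_2,w_3$ be as in Lemma \ref{lem:angles}.
Choose $\kappa>0$, and closed discs $\Delta_i$ centered at $w_i$, such that $\Re(w_1'w_2'w_3')\le-\kappa$ whenever $w_i'\in\Delta_i$ for $i=1,2,3$.
In particular $0\notin\Delta_i$.
Choose continuous functions $b_i:\C\to[0,1]$ supported in $\Delta_i$, with $b_i(w_i)=1$.
Then
\[
 m\alpha^2\av{b_i(z/\alpha)}=\int\frac{b_i(w)}{|w|^2}\,d\nu
\]
has a positive limit.
Define $F_i=b_i(z/\alpha)/\av{b_i(z/\alpha)}$.
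This is an entrywise nonnegative element of $\M$ with mean $1$, and its entries are $O(m\alpha^2)$.

Put $\omega_{il}=\av{F_iz_l}$.
Then $\omega_{i0}=1$ and $\omega_{i,-l}=\bar\omega_{il}$.
Since $\Delta_i$ is convex, $\omega_{i1}\in\alpha\Delta_i$.
By \eqref{eq:coef},
\[
 \sum_lm_l|\omega_{il}|^2=\av{F_i^2}=O(m\alpha^2).
\]
By this, \eqref{eq:unimodal} and Lemma \ref{lem:moments}, we have $|\omega_{il}|^2=O(\rho\alpha^2)=O(\alpha^4)$, uniformly for $2\le l\le g-2$.
The Cauchy--Schwarz inequality now gives
\[
 \sum_{l=2}^{g-2}m_l|\omega_{1l}\omega_{2l}\omega_{3l}|=O(\alpha^2)\,O(m\alpha^2)=O(m\alpha^4).
\]
The matrix $F_i$ has eigenvalue $n\omega_{i,-l}$ on the column space of $E_l$.
Therefore
\[
 0\le n^{-3}\tr(F_1\cdot F_2\cdot F_3)=\sum_lm_l\,\omega_{1l}\omega_{2l}\omega_{3l}
 \le1-2\kappa\,m\alpha^3+O(m\alpha^4).
\]
The right-hand side tends to $-\infty$, since $\alpha\to0$ and $m\alpha^3\to\infty$.
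This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:large}]
Choose $d_0\ge7$ greater than the cogirth of each of the finitely many schemes in Theorem \ref{thm:main}.
If $\X$ is symmetric then $z=\bar z$, so $H$ is irreducible tridiagonal by \eqref{eq:lower}.
Otherwise $g\ge d\ge d_0$ by Proposition \ref{prop:short}, and every short scheme with cogirth $g$ is cyclic.
If $\X$ is short we get (ii).
If not, we get (iii) from Proposition \ref{prop:short}(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A family with cogirth six}\label{sec:six}

In this section we show that the number $7$ in Theorem \ref{thm:main} cannot be lowered.
The schemes below come from the known equiangular lines on which the unitary groups act doubly transitively; see Iverson and Mixon \cite{IM1,IM2}.
We verify directly that they are $Q$-polynomial.

Let $q$ denote a prime power with $q\equiv2\pmod3$.
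Let $\chi$ denote a character of $\mathbb F_{q^2}^\times$ of order $3$.
Note that $\chi(c^q)=\bar\chi(c)$.
Give $\mathbb F_{q^2}^3$ the Hermitian form $(x,y)=x_1y_3^q+x_2y_2^q+x_3y_1^q$.
There are $q^3+1$ isotropic lines, and no two distinct ones are orthogonal.
Let $X$ denote the set of nonzero isotropic vectors modulo the kernel of $\chi$.
Thus $|X|=3(q^3+1)$.
For $j\in\mathbb Z/3\mathbb Z$ define functions $D_j,S_j$ on $X\times X$ as follows.
If $x=cy$, then $D_j(x,y)=\chi(c)^j$ and $S_j(x,y)=0$.
If $x,y$ are not proportional, then $D_j(x,y)=0$ and $S_j(x,y)=\chi((x,y))^j$.

\begin{proposition}\label{prop:six}
The six matrices $D_j,S_j$ span the Bose--Mesner algebra of a short $Q$-polynomial scheme with cogirth $6$ and $m=q^2-q+1$.
\end{proposition}
\begin{proof}
Their span is also the span of the adjacency matrices of six relations, one for each nonzero value of $D_1$ and one for each nonzero value of $S_1$.
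These relations partition $X\times X$, include the diagonal, and are permuted by transposition.

Summing over the three points of $X$ on each isotropic line, we see that the matrix product of two of the six matrices is zero if their subscripts differ.
We claim that
\begin{equation}\label{eq:DS}
 D_j\cdot D_j=3D_j,\qquad D_j\cdot S_j=S_j\cdot D_j=3S_j,\qquad S_j\cdot S_j=3(q^3D_j+\lambda_jS_j),
\end{equation}
where $\lambda_0=q^3-1$ and $\lambda_1=\lambda_2=q-q^2$.
Only the last equation, at a pair $x,y$ that are not proportional, needs an argument.
By scaling and Witt's theorem we may take $x=(1,0,0)$ and $y=(0,0,1)$.
The other isotropic lines are spanned by the vectors $w=(c,b,1)$ with $c\ne0$ and $c+c^q+b^{q+1}=0$.
For these we have $(x,w)(w,y)=c$.
If $c+c^q\ne0$, there are $q+1$ choices for $b$.
For each of the remaining $q-1$ values of $c$ there is one choice for $b$, and $\chi(c)=1$ because $\chi(c)=\chi(-c)=\bar\chi(c)$.
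Hence the sum of $\chi(c)^j$ over these $w$ is
\[
 (q+1)\sum_{c\ne0}\chi(c)^j-q(q-1)=\lambda_j .
\]
This proves \eqref{eq:DS}, so we have a commutative scheme.

By \eqref{eq:DS}, the primitive idempotents are the appropriate multiples of $D_j+q^{-3}rS_j$, where $r^2=q^3+\lambda_jr$.
Scaled to have diagonal entries $1$, they are
\begin{align*}
 z_0&=D_0+S_0,& z_1&=D_1-q^{-1}S_1,& z_2&=D_2+q^{-2}S_2,\\
 z_3&=D_0-q^{-3}S_0,& z_4&=D_1+q^{-2}S_1,& z_5&=D_2-q^{-1}S_2 .
\end{align*}
The entrywise powers of $z=z_1$ are $z^i=D_i+(-q)^{-i}S_i$.
Thus $z^2=z_2$ and $z^3=z_3$.
The element $z^4$ lies in the span of $z_1,z_4$ and is not a multiple of $z_1$.
The element $z^5$ lies in the span of $z_2,z_5$ and is not a multiple of $z_2$.
So the scheme is $Q$-polynomial.
Since $\bar z=z_5$, it is short with cogirth $6$.
Finally $1/m=\av{|z|^2}=(1+q)/(q^3+1)$.
\end{proof}

\begin{note}
Our results do not decide whether there exists a noncyclic short $Q$-polynomial scheme with cogirth $5$.
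\end{note}

\end{document}
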